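\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\bRefl}{\mathrm{bRefl}}
\newcommand{\uRefl}{\mathrm{uRefl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bb}{\mathbb}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{When does stationary reflection imply approachability?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, under GCH, the singular cardinals $\mu$ for which reflection of all stationary subsets of $\mu^+$ implies the approachability property at $\mu$. If $\mu=\aleph_\alpha$ and $\theta=\cf(\alpha)$, the implication is provable when $\alpha<\theta\cdot\omega$. Relative to supercompact cardinals, it can fail for every other $\alpha$. Our counterexamples satisfy bounded stationary reflection, and the case $\alpha=\omega^2$ answers a question of Lambie-Hanson. Reflection at arbitrarily high cofinalities is compatible with the failure of approachability exactly when $\alpha$ is a limit of ordinals of cofinality $\theta$.
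\end{abstract}

\maketitle

\section{Introduction}

Stationary reflection is a compactness property, while the approachability property $AP_\mu$ is a weak form of square. Nevertheless, at small singular cardinals the first implies the second. Magidor \cite{magidor} proved that all stationary subsets of $\aleph_{\omega+1}$ can reflect, and Shelah showed that, if this happens and $\aleph_\omega$ is strong limit, then $AP_{\aleph_\omega}$ holds (see \cite{sh108, eisworth}). In this paper we find, under GCH, all singular cardinals at which this implication is provable.

We write $S^\lambda_\tau$ for the set of ordinals below $\lambda$ of cofinality $\tau$, and similarly $S^\lambda_{<\tau}$ and $S^\lambda_{>\tau}$. A set $T\subseteq\lambda$ \emph{reflects at} $\delta<\lambda$ if $\cf(\delta)>\omega$ and $T\cap\delta$ is stationary in $\delta$. The set of such $\delta$ is $\Tr(T)$. A poset is $\tau$-closed if decreasing sequences of length less than $\tau$ have lower bounds. Sums and products in indices are ordinal operations.

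\begin{definition}
Let $\mu$ be singular and $\lambda=\mu^+$.
\begin{enumerate}
\item $\Refl(\lambda)$ says that $\Tr(T)\neq\emptyset$ for all stationary $T\subseteq\lambda$.
\item $\uRefl(\lambda)$ (unbounded reflection) says that, for all stationary $T\subseteq\lambda$, the cofinalities of the members of $\Tr(T)$ are unbounded in $\mu$.
\item $\bRefl(\lambda)$ (bounded reflection) says that $\Refl(\lambda)$ holds and $\uRefl(\lambda)$ fails.
\end{enumerate}
\end{definition}

Chayut extended Shelah's theorem to $\mu=\aleph_{\omega\cdot n}$, for $\mu$ strong limit with $2^\mu=\mu^+$ (see \cite[Section 7]{lh}). Fontanella and Magidor \cite{fm}, using a forcing of Magidor and Shelah \cite{ms}, showed that it does not extend to $\aleph_{\omega^2}$. Bounded reflection was first obtained by Cummings and Lambie-Hanson \cite{clh}, in answer to a question of Eisworth. Lambie-Hanson \cite{lh} then combined it with the failure of $AP_\mu$ for $\mu=\aleph_{\omega^2\cdot2}$ and asked whether this can be done for $\mu=\aleph_{\omega^2}$. Our two main theorems settle these matters at every index and in every cofinality.

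\begin{theorem}\label{main1}
Let $\mu=\aleph_\alpha$ be singular of cofinality $\theta$, and suppose that all limit cardinals up to $\mu$, including $\mu$, are strong limit. Suppose that $AP_\mu$ fails.
\begin{enumerate}
\item If $\Refl(\mu^+)$ holds, then $\alpha\geq\theta\cdot\omega$.
\item If $\uRefl(\mu^+)$ holds, then $\alpha$ is a limit of ordinals of cofinality $\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Assume GCH. Let $\alpha$ be a limit ordinal of cofinality $\theta$, and suppose that above $\alpha$ there is a set of supercompact cardinals of order type $\alpha$.
\begin{enumerate}
\item If $\alpha\geq\theta\cdot\omega$, then some forcing extension satisfies $\mathrm{GCH}+\bRefl(\aleph_{\alpha+1})+\neg AP_{\aleph_\alpha}$.
\item If $\alpha$ is a limit of ordinals of cofinality $\theta$, then some forcing extension satisfies $\mathrm{GCH}+\uRefl(\aleph_{\alpha+1})+\neg AP_{\aleph_\alpha}$.
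\end{enumerate}
Both extensions preserve cardinals and cofinalities $\leq\theta$.
\end{theorem}

For example, consider cofinality $\omega_1$ under GCH. Reflection implies approachability at $\aleph_{\omega_1}$ and at each $\aleph_{\omega_1\cdot n}$. The first cardinal at which it need not is $\aleph_{\omega_1\cdot(\omega+1)}$, and for unbounded reflection the first such cardinal is $\aleph_{\omega_1\cdot\omega_1}$. Reflection at $\aleph_{\omega_1+1}$ has been studied recently in \cite{bs, oren}, and the failure of approachability in arbitrary cofinalities in \cite{jp}.

Two observations lie behind these results. First, once a small interval of cofinalities has been passed, a non-approachable subset of $\mu^+$ can reflect only at cofinalities $\nu^+$, where $\nu$ is singular and $\cf(\nu)=\cf(\mu)$. Second, countably many such $\nu$ are enough, and they may lie far below $\mu$. We therefore produce them by a small Prikry-type forcing, whatever the cofinality of $\mu$ is. In the resulting models, bounded reflection is witnessed by the set of non-approachable points itself, whereas in \cite{clh, lh} the witness is added generically.

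Section \ref{prelim} collects tools. Theorem \ref{main1} is proved in Section \ref{zfc}. Section \ref{prikry} develops a version of the forcing from \cite{ms} of arbitrary length. Theorem \ref{main2}(1) is proved in Section \ref{bounded} for $\alpha>\theta\cdot\omega$, and Theorem \ref{main2}(2) in Section \ref{unbounded}. The only remaining case is $\alpha=\theta\cdot\omega$, which forces $\theta=\omega$. It is treated in Section \ref{down}.

\section{Approachability and forcing preliminaries}\label{prelim}

The material in this section is essentially known, and most of it is due to Shelah \cite{sh108, sh351}; see also \cite{eisworth}. We include proofs of the particular versions that we need.

\begin{definition}
Let $\lambda$ be regular and uncountable. A set $T\subseteq\lambda$ belongs to $I[\lambda]$ if there are a sequence $\langle a_\xi\mid\xi<\lambda\rangle$ and a club $C\subseteq\lambda$ such that each $\gamma\in T\cap C$ has a cofinal subset of order type $\cf(\gamma)$ whose proper initial segments all lie in $\{a_\xi\mid\xi<\gamma\}$. $AP_\mu$ is the statement $\mu^+\in I[\mu^+]$.
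\end{definition}

\begin{fact}[Shelah]\label{ideal}
Let $\tau<\lambda$ be regular.
\begin{enumerate}
\item If $\lambda$ is inaccessible, or is the successor of a regular cardinal greater than $\tau$, then $S^\lambda_\tau\in I[\lambda]$.
\item A stationary subset of $S^\lambda_{<\tau}$ that belongs to $I[\lambda]$ remains stationary after any $\tau$-closed forcing.
\end{enumerate}
\end{fact}

Let $\mu$ be singular, $\theta=\cf(\mu)$ and $\lambda=\mu^+$. For $d:[\lambda]^2\to\theta$, put $D(i,\beta)=\{\xi<\beta\mid d(\xi,\beta)\leq i\}$. We call $d$ a \emph{normal coloring} if
\begin{itemize}
\item $d(\xi,\gamma)\leq\max(d(\xi,\beta),d(\beta,\gamma))$ whenever $\xi<\beta<\gamma$;
\item $\sup_{\beta<\lambda}|D(i,\beta)|<\mu$ for each $i<\theta$.
\end{itemize}
Normal colorings always exist \cite{sh108}, and we fix one. We say that $d$ is \emph{bounded on} $A$ if its values on $[A]^2$ are bounded in $\theta$. Let
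\[
B=\{\gamma\in S^\lambda_{>\theta}\mid d\text{ is bounded on no cofinal subset of }\gamma\}.
\]
A set is \emph{covered below $\gamma$} if it is contained in $D(i,\beta)$ for some $i<\theta$ and $\beta<\gamma$.

\begin{lemma}\label{color}
Let $\gamma\in S^\lambda_{>\theta}$.
\begin{enumerate}
\item If $A$ is cofinal in $\gamma$ and every proper initial segment of $A$ is covered below $\gamma$, then $d$ is bounded on a cofinal subset of $A$.
\item If $\gamma\notin B$, then $B$ does not reflect at $\gamma$, and every cofinal subset of $\gamma$ has a cofinal subset on which $d$ is bounded.
\end{enumerate}
Suppose in addition that $\mu$ is strong limit.
\begin{enumerate}
\setcounter{enumi}{2}
\item There is $h:[\lambda]^{<\mu}\to\lambda$, independent of $\gamma$, such that $\gamma\notin B$ whenever $\gamma$ has a cofinal subset $x$ with $|x|<\mu$ and $h(x\cap\beta)<\gamma$ for all $\beta<\gamma$.
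\item A set $T\subseteq\lambda$ is in $I[\lambda]$ iff $T\cap B$ is non-stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By recursion on $\xi<\cf(\gamma)$, choose $i_\xi<\theta$ and $\beta_\xi<\gamma$ such that $\{a_\zeta\mid\zeta<\xi\}\subseteq D(i_\xi,\beta_\xi)$, and then choose $a_\xi\in A$ above $\beta_\xi$. Arrange that the $a_\xi$ are cofinal in $\gamma$. For $\zeta<\xi$ we have $d(a_\zeta,a_\xi)\leq\max(i_\xi,d(\beta_\xi,a_\xi))$. As $\cf(\gamma)>\theta$, this bound is constant on a cofinal set of $\xi$.

(2) Let $d$ be bounded by $i$ on a cofinal $A\subseteq\gamma$. No limit point of $A$ lies in $B$. Given a cofinal $A'\subseteq\gamma$, let $a^+=\min(A\setminus(a+1))$ for $a\in A'$, and thin out $A'$ so that $d(a,a^+)$ has a constant value $k$. Each proper initial segment of $A'$ is then contained in $D(\max(i,k),\beta)$ for all large $\beta\in A$. Now apply (1).

(3) Since $2^{|x|}<\mu$, we can choose $h(x)$ so that every subset of $x$ that is covered below $\lambda$ is covered below $h(x)$. Given $\gamma$ and $x$ as in the statement, choose $i$ such that $A=x\cap D(i,\gamma)$ is cofinal in $\gamma$. Each $A\cap\beta$ with $\beta<\gamma$ is covered below $h(x\cap\beta)$, so (1) applies.

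(4) Suppose $\langle a_\xi\mid\xi<\lambda\rangle$ and $C$ witness $T\in I[\lambda]$. By (3), no point of $T\cap C$ that is closed under $\xi\mapsto h(a_\xi)$ (where defined) lies in $B$. Conversely, enumerate all subsets of all the $D(i,\beta)$ in order type $\lambda$. For club many $\gamma$, every set covered below $\gamma$ is listed before $\gamma$. Each limit ordinal $\gamma\notin B$ has a cofinal subset of type $\cf(\gamma)$ whose proper initial segments are covered below $\gamma$. (If $\cf(\gamma)\leq\theta$, any cofinal subset of that type will do.) So $\lambda\setminus B\in I[\lambda]$.
\end{proof}

\begin{lemma}\label{sc}
Suppose that $\theta<\kappa$, $\mu=\kappa^{+\theta}$, and $j:V\to M$ witnesses that $\kappa$ is $\lambda$-supercompact. Let $U$ be the normal measure on $\kappa$ derived from $j$, and let $\delta=\sup j[\lambda]$.
\begin{enumerate}
\item If $T\subseteq S^\lambda_{<\kappa}$ is stationary, then $j[T]$ is stationary in $\delta$. Hence, for $U$-almost all $\rho$, $T$ reflects at a point of cofinality $\rho^{+\theta+1}$.
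\item For $U$-almost all $\rho$, $B\cap S^\lambda_{\rho^{+\theta+1}}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
In $M$, $\cf(\delta)=\lambda=\kappa^{+\theta+1}$. Clause (1) follows because $j$ is continuous at points of cofinality less than $\kappa$.

For (2), we first show that $\delta\in j(B)$. Otherwise, Lemma \ref{color}(2), applied in $M$ to $j[\lambda]$, gives a cofinal $Y\subseteq\lambda$ on which $d$ is bounded by some $i$. Then $Y\cap\beta\subseteq D(i,\beta)$ for all $\beta\in Y$, contrary to normality. Now let $C$ be a club disjoint from each non-stationary set of the form $B\cap S^\lambda_{\rho^{+\theta+1}}$ with $\rho<\kappa$. Since $\delta\in j(B\cap C)$, for $U$-almost all $\rho$ the set $B\cap C$ has a point of cofinality $\rho^{+\theta+1}$.
\end{proof}

For an infinite cardinal $\kappa<\mu$, let $\bb{A}_\kappa$ be the poset of closed bounded subsets of $\lambda$ that are disjoint from $B\cap S^\lambda_{>\kappa}$. For regular uncountable $\tau<\lambda$, let $\bb{Q}_\tau$ be the poset of increasing sequences from $\lambda$ of length less than $\tau$. Both are ordered by end-extension, and $\bb{A}_\kappa$ is $\kappa^+$-directed closed.

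\begin{lemma}\label{aq}
If $\mu$ is strong limit and $\tau<\mu$, then $\bb{A}_\kappa\times\bb{Q}_\tau$ has a dense $\tau$-closed subset. Hence $\bb{A}_\kappa$ adds no $\mu$-sequences of ordinals.
\end{lemma}

\begin{proof}
Consider the pairs $(a,q)$ such that $q$ has limit length, $\sup\ran(q)=\max(a)$, and $h(\ran(q)\cap\beta)<\max(a)$ for all $\beta<\max(a)$. Any condition can be extended to such a pair: append a sufficiently fast $\omega$-sequence to $q$ and add its supremum to $a$. Given a strictly decreasing sequence of such pairs of limit length less than $\tau$, the supremum $\gamma$ of the ordinals $\max(a)$ is not in $B$, by Lemma \ref{color}(3). Taking unions and adding $\gamma$ to the first coordinate gives a lower bound of the same form. The last assertion follows because $\tau$ is arbitrary and $\mu$ is singular.
\end{proof}

\begin{fact}[{see \cite[Section 14]{cummings}}]\label{absorb}
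If $\tau$ is regular, $\bb{R}$ has a dense $\tau$-closed subset, and $|\bb{R}|\leq\chi=\chi^{<\tau}$, then $\bb{R}\times\Coll(\tau,\chi)$ is forcing equivalent to $\Coll(\tau,\chi)$.
\end{fact}

The next lemma isolates the lifting argument of \cite{magidor} and \cite{clh}.

\begin{lemma}\label{lift}
Let $\tau<\sigma<\lambda$ be regular and uncountable, with $\sigma$ supercompact. Let $N$ be a generic extension of $V$ by $\Coll(\tau,{<}\sigma)*\dot{\bb{R}}_0*\dot{\bb{A}}*\dot{\bb{R}}_1$, where:
\begin{itemize}
\item $\bb{R}_0$ and $\bb{R}_1$ are $\sigma$-directed closed;
\item $\bb{A}$ is either trivial or a poset $\bb{A}_\kappa$ as above, defined for $\lambda=\mu^+$ with $\mu$ strong limit and $\cf(\mu)<\tau$.
\end{itemize}
Suppose that, in $N$, $\lambda$ is regular and $T\in I[\lambda]$ is a stationary subset of $S^\lambda_{<\tau}$. Then $T$ reflects in $N$ at a point of cofinality $\tau$.
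\end{lemma}

\begin{proof}
Let $G_0$ be the generic for the collapse, and let $\bb{R}=\bb{R}_0*\dot{\bb{A}}*\dot{\bb{R}}_1$. This poset adds no sequences of length less than $\sigma$, so $\bb{Q}_\tau$ is the same in $V[G_0]$ and in $N$. We can rearrange $\bb{R}\times\bb{Q}_\tau$ as $\bb{R}_0*(\dot{\bb{A}}\times\bb{Q}_\tau)*\dot{\bb{R}}_1$, so by Lemma \ref{aq} it is equivalent to a $\tau$-closed poset.

Let $j:V\to M$ witness that $\sigma$ is $\chi$-supercompact for a large $\chi$. By Fact \ref{absorb}, $N$ has a $\tau$-closed extension of the form $V[G_1]$, where $G_1\supseteq G_0$ is generic for $\Coll(\tau,{<}j(\sigma))$ and $M[G_1]$ contains both the generic for $\bb{R}$ and a $\bb{Q}_\tau$-generic cofinal map $q:\tau\to\lambda$. By Fact \ref{ideal}(2), $T$ is stationary in $V[G_1]$. Put $\delta=\sup j[\lambda]$. As $j$ is continuous at points of cofinality less than $\tau$, $j[T]$ is stationary in $\delta$ in $M[G_1]$, where $\cf(\delta)=\tau$.

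Lift $j$ to $V[G_0]$, and then through the three factors of $\bb{R}$ by forcing below master conditions. For $\bb{R}_0$ and $\bb{R}_1$ these exist by directed closure. For $\bb{A}$, take the union of the $j(a)$, for $a$ in the generic, together with $\delta$. To see that this is a condition, let $x=j[\ran(q)]$. Each proper initial segment of $x$ has the form $j(y)$ with $y\in V[G_0]$, and $j(h)(j(y))=j(h(y))<\delta$. So $\delta\notin j(B)$ by Lemma \ref{color}(3).

We obtain $j:N\to M^*$, where $M^*$ is an extension of $M[G_1]$ by $j(\bb{R})$ and so has no new $\tau$-sequences. Thus $j(T)$ reflects at $\delta$ in $M^*$, and the lemma follows by elementarity.
\end{proof}

Finally, we recall a device from \cite{ms}. Let $\ell<\mu$ be a limit ordinal and $\bb{C}=\prod_{i<\ell}\bb{C}_i$ a full-support product of Levy collapses. We say that $\bb{C}$ \emph{converges to $\mu$} if there are regular cardinals $\pi_i$, increasing and cofinal in $\mu$, such that $|\bb{C}_{\leq i}|\leq\pi_i$ and $\bb{C}_{>i}$ is $\pi_i^+$-closed. Factoring at each $i$ shows that, after forcing with $\bb{C}$, $\mu$ is strong limit if it was before, and $\lambda$ is still $\mu^+$.

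Let $\bb{C}^*$ be $\bb{C}$ preordered by extension on a tail of coordinates. The identity is a projection from $\bb{C}$ to $\bb{C}^*$. If $G$ is $\bb{C}$-generic, the induced generic $G^*$ consists of the conditions that have a tail in $G$. It can be computed from each $G_{>i}$. We write $\bb{C}/G^*$ for $G^*$ with the order of $\bb{C}$.

\begin{lemma}\label{quot}
If $\bb{C}$ converges to $\mu$, then $\bb{C}^*$ adds no $\mu$-sequences of ordinals, and $\bb{C}/G^*$ has the $\lambda$-c.c.\ in $V[G^*]$.
\end{lemma}

\begin{proof}
The first assertion holds because $V[G^*]\subseteq V[G_{>i}]$ for all $i$. Given $\lambda$ many conditions in $\bb{C}/G^*$, pass to $V[G]$, where $\lambda$ is regular. There we find $i$ and two of the conditions that agree on $i+1$ and whose remaining parts lie in $G_{>i}$. Their union is a common extension in $\bb{C}/G^*$.
\end{proof}

\section{Reflecting non-approachable sets}\label{zfc}

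In this section, $\mu$ is singular of cofinality $\theta$, $\lambda=\mu^+$, and every limit cardinal $\leq\mu$ is strong limit. Let $\Sigma$ be the set of singular $\nu<\mu$ such that $\cf(\nu)=\theta$ and $AP_\nu$ fails. Case 1 below is essentially Shelah's argument. Case 2 is what ties $\cf(\nu)$ to $\theta$.

\begin{lemma}\label{key}
Suppose that $\tau$ is regular, $B\cap S^\lambda_\tau$ reflects at $\delta$, and $\cf(\delta)>2^\tau$. Then $\cf(\delta)=\nu^+$ for some $\nu\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose not. Note that $\tau>\theta$. Let $\chi=\cf(\delta)$, and let $e:\chi\to\delta$ be increasing, continuous and cofinal. Pull $d$ back along $e$ to a coloring $d'$ on $\chi$, with associated sets $D'(i,\beta)$. In this proof, covering refers to $d'$.

Take a continuous chain $\langle N_\gamma\mid\gamma<\chi\rangle$ of elementary submodels of some large $H(\Theta)$, each of size less than $\chi$ and containing the relevant objects. For club many $\gamma$, we have $N_\gamma\cap\chi=\gamma>2^\tau$. For such $\gamma$, elementarity gives:
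\begin{equation}
\text{if $y\in N_\gamma$ and $y\subseteq D'(i,\gamma)$, then $y\subseteq D'(i,\beta)$ for some $\beta<\gamma$.}\tag{$*$}
\end{equation}
We show that, outside a non-stationary set, each $\gamma\in S^\chi_\tau$ has a cofinal subset whose proper initial segments are covered below $\gamma$. Then $e(\gamma)\notin B$ by Lemma \ref{color}(1), contradicting the choice of $\delta$.

\textbf{Case 1: $S^\chi_\tau\in I[\chi]$.} Almost every $\gamma\in S^\chi_\tau$ has a cofinal subset $A$ of type $\tau$ whose proper initial segments lie in $N_\gamma$. Since $2^\tau<\gamma$, all subsets of these segments lie in $N_\gamma$ as well. Choose $i$ such that $A\cap D'(i,\gamma)$ is cofinal in $\gamma$. By $(*)$, this set is as required.

\textbf{Case 2: $S^\chi_\tau\notin I[\chi]$.} A regular limit cardinal below $\mu$ is inaccessible, and $\chi>\tau^+$. So, by Fact \ref{ideal}(1), $\chi=\nu^+$ with $\nu$ singular, and $AP_\nu$ fails. Since $\nu\notin\Sigma$, we have $\cf(\nu)\neq\theta$.

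Fix $\gamma>\nu$ of cofinality $\tau$ in our club. Choose $i$ and a cofinal $A\subseteq D'(i,\gamma)$ of type $\tau$. Let $\beta<\gamma$ and $x=A\cap\beta$. In $N_\gamma$, write $\beta$ as an increasing union $\bigcup_{k<\cf(\nu)}Z_k$ of sets of size less than $\nu$. As $\nu$ is strong limit and $\nu\subseteq N_\gamma$, each $x\cap Z_k$ is in $N_\gamma$. By $(*)$, choose $\beta_k<\gamma$ with $x\cap Z_k\subseteq D'(i,\beta_k)$.

If $\cf(\nu)\geq\tau$, then $x\subseteq Z_k$ for some $k$, and we are done. Otherwise, choose $\beta^*<\gamma$ above all the $\beta_k$. Because $\cf(\nu)$ and $\theta$ are distinct regular cardinals, there is $i^*<\theta$ such that $d'(\beta_k,\beta^*)\leq i^*$ for cofinally many $k$. Hence $x\subseteq D'(\max(i,i^*),\beta^*)$.
\end{proof}

\begin{theorem}\label{sigma}
Let $T\subseteq B$ be stationary. If $\Refl(\lambda)$ holds, there are infinitely many $\nu\in\Sigma$ such that $T$ reflects at a point of cofinality $\nu^+$. If $\uRefl(\lambda)$ holds, these $\nu$ are unbounded in $\mu$.
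\end{theorem}

\begin{proof}
Choose a stationary $T_0\subseteq T$ whose points have a fixed cofinality $\tau_0$. The second assertion is immediate from Lemma \ref{key}, since $2^{\tau_0}<\mu$.

Assume $\Refl(\lambda)$. Then $\Tr(S)$ is stationary for every stationary $S$, because $\Tr(S\cap C)\subseteq C$ for each club $C$. So we can choose stationary sets $T_{n+1}\subseteq\Tr(T_n)\cap S^\lambda_{\tau_{n+1}}$ for $n<\omega$. The $\tau_n$ are strictly increasing. Since $\Tr(\Tr(S))\subseteq\Tr(S)$ for every $S$, each $T_{n+1}$ is contained in $\Tr(T_0)$. Now $\tau_0^{+\omega}$ is strong limit, so $\tau_n>2^{\tau_0}$ for all large $n$. By Lemma \ref{key}, each such $\tau_n$ is the successor of a member of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{color}(4), $B$ is stationary. Every member of $\Sigma$ is $\aleph_\beta$ for some $\beta<\alpha$ of cofinality $\theta$. If $\alpha<\theta\cdot\omega$, there are only finitely many such $\beta$. So both clauses follow from Theorem \ref{sigma}.
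\end{proof}

Jakob and Poveda \cite{jp} showed that approachability can fail at all singular cardinals at once. Under GCH, this requires a proper class of failures of reflection, since no singular cardinal below $\theta^{+\theta}$ has cofinality $\theta$.

\begin{corollary}
Assume GCH, let $\theta$ be regular, and let $\mu=\theta^{+\theta}$. Then $\Refl(\mu^+)$ implies $AP_\mu$.
\end{corollary}

\section{A product of one-point Prikry forcings}\label{prikry}

For length $\omega$, the forcing in this section is a minor variant of that of Magidor and Shelah \cite{ms}. Long products of one-point Prikry forcings are also used in \cite{jp}.

Fix a limit ordinal $\ell$ and an increasing sequence $\langle\kappa_i\mid i<\ell\rangle$ of measurable cardinals, with normal measures $U_i$. Fix a regular $\tau_0$ with $\ell<\tau_0<\kappa_0$, and infinite successor ordinals $\varepsilon_i<\kappa_0$. For $0<i\leq\ell$, let $\nu_i=\sup_{k<i}\kappa_k$ and $\tau_i=\nu_i^{++}$, and assume that $2^{\nu_i}=\nu_i^+$. Put $\kappa=\nu_\ell$ and $\bb{C}_i=\Coll(\tau_i,{<}\kappa_i)$. Then $\bb{C}=\prod_{i<\ell}\bb{C}_i$ converges to $\kappa$.

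Let $j_i:V\to M_i$ be the ultrapower by $U_i$. The poset $\Coll(\kappa_i^{+\varepsilon_i},{<}j_i(\kappa_i))^{M_i}$ is $\kappa_i^+$-closed in $V$, and $V$ can list its maximal antichains from $M_i$ in order type $\kappa_i^+$. So we can fix a filter $\Gamma_i\in V$ that is generic for it over $M_i$.

The poset $\bb{M}_i$ has two kinds of conditions.
\begin{itemize}
\item \emph{Pure} conditions are triples $(c,A,F)$, where $A\in U_i$ consists of inaccessible cardinals above $\tau_i$ and $F$ is a function on $A$ with $[F]_{U_i}\in\Gamma_i$. We require that $c\in\Coll(\tau_i,{<}\rho)$ and $F(\rho)\in\Coll(\rho^{+\varepsilon_i},{<}\kappa_i)$ for all $\rho\in A$.
\item \emph{Impure} conditions are triples $(c,\rho,f)$, where $\rho\in(\tau_i,\kappa_i)$ is inaccessible, $c\in\Coll(\tau_i,{<}\rho)$ and $f\in\Coll(\rho^{+\varepsilon_i},{<}\kappa_i)$.
\end{itemize}
A direct extension of $(c,A,F)$ strengthens $c$, shrinks $A$ and strengthens $F$ pointwise. A direct extension of $(c,\rho,f)$ strengthens $c$ and $f$. The remaining extensions of $(c,A,F)$ are the direct extensions of the conditions $(c,\rho,F(\rho))$ with $\rho\in A$.

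Let $\bb{M}$ consist of those $p\in\prod_{i<\ell}\bb{M}_i$ that have finitely many impure coordinates. Extension $\leq$ and direct extension $\leq^*$ are defined coordinatewise. We write $c^p\in\bb{C}$ for the sequence of first entries of $p$. A generic filter $H$ determines a point $\rho_i$ at each coordinate.

We will use two observations repeatedly. First, $|\bb{M}_{<i}|<\tau_i$. Second, fewer than $\tau_i$ pure conditions of $\bb{M}_i$ with pairwise compatible first entries have a pure lower bound whose first entry is the union of theirs. This holds because $\Gamma_i$ is $\kappa_i^+$-directed and $U_i$ is $\kappa_i$-complete. In particular, $(\bb{M}_{\geq i},\leq^*)$ is $\tau_i$-closed.

\begin{lemma}\label{pp}
For every $p\in\bb{M}$ and every sentence $\varphi$ of the forcing language, some direct extension of $p$ decides $\varphi$.
\end{lemma}

\begin{proof}
We extend $p$ directly in $\ell$ rounds, taking lower bounds at limits. Round $i$ leaves the coordinates below $i$ unchanged and has three steps. The last two are skipped if $p(i)$ is impure.

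\emph{Step 1.} Since $|\bb{M}_{\leq i}|<\tau_{i+1}$, we can directly extend the part above $i$ to a condition $u$ with the following property: for all $r\in\bb{M}_{\leq i}$, if $r\cat u'$ decides $\varphi$ for some $u'\leq^*u$, then $r\cat u$ decides $\varphi$. Call $r$ \emph{decisive} if $r\cat u$ decides $\varphi$.

\emph{Step 2.} Let $(c,A,F)$ be the current coordinate $i$. For $\rho\in A$, let $E_\rho$ be the set of $f\in\Coll(\rho^{+\varepsilon_i},{<}\kappa_i)$ such that, for all $r\in\bb{M}_{<i}$ and $c'\in\Coll(\tau_i,{<}\rho)$, if $r\cat(c',\rho,f')$ is decisive for some $f'\leq f$, then $r\cat(c',\rho,f)$ is decisive. There are only $\rho$ pairs $(r,c')$, so $E_\rho$ is dense and open. By the genericity of $\Gamma_i$, we can shrink $A$ and strengthen $F$ so that $F(\rho)\in E_\rho$ for all $\rho\in A$.

\emph{Step 3.} Treat the conditions $r\in\bb{M}_{<i}$ in turn. Given $r$, let $A_r$ be the set of $\rho\in A$ for which $r\cat(c',\rho,F(\rho))$ is decisive for some $c'\leq c$. If $A_r\notin U_i$, remove it from $A$. If $A_r\in U_i$, then by normality a single $c'$ and a single truth value work on some set $A'\in U_i$, and we replace $(c,A)$ by $(c',A')$. In this case $r\cat(c',A',F)\cat u$ decides $\varphi$, since the conditions $r\cat(c',\rho,F(\rho))\cat u$ with $\rho\in A'$ are predense below it.

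Let $p^*$ be the final condition. Choose $q\leq p^*$ deciding $\varphi$ with as few impure coordinates as possible. Suppose that $q\not\leq^*p^*$, and let $i$ be the largest coordinate that is impure in $q$ and pure in $p^*$. Write $q(i)=(c',\rho,f)$ and $r=q\restriction i$. By Step 1 of round $i$, $q\restriction(i+1)$ is decisive. By Step 2, so is $r\cat(c',\rho,F(\rho))$. Thus $\rho\in A_r$, and since $\rho$ was not removed, $A_r\in U_i$. Hence $r\cat(p^*\restriction[i,\ell))$ decides $\varphi$, contradicting the choice of $q$.
\end{proof}

\begin{lemma}\label{small}
Let $H$ be $\bb{M}$-generic, and let $i<\ell$.
\begin{enumerate}
\item Every bounded subset of $\tau_i$ in $V[H]$ lies in the extension by $\bb{M}_{<i}$.
\item Every bounded subset of $\rho_i^{+\varepsilon_i}$ in $V[H]$ lies in the extension by the poset $\bb{M}_{<i}\times\Coll(\tau_i,{<}\rho_i)$, which has size $\rho_i$.
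\item Suppose that $\cf^V(\delta)=\chi$ and $\rho_i<\chi<\rho_i^{+\varepsilon_i}$. Let $N\supseteq V[H]$ have the same subsets of $\chi$ as $V[H]$. Then stationary subsets of $\delta$ in $V$ are stationary in $N$. If $\delta\in B$ in $V$, for a normal coloring with fewer than $\tau_0$ colors, then $\delta\in B$ in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) let $\pi=\tau_i$, and for (2) let $\pi=\rho_i^{+\varepsilon_i}$. Below a condition that is impure at $i$, $\bb{M}$ is the product of the stated poset, which has size less than $\pi$, and an upper part whose direct order is $\pi$-closed. Let $\dot x$ name a subset of some $\zeta<\pi$. Apply Lemma \ref{pp} successively to all pairs consisting of a lower condition and an ordinal $\xi<\zeta$. This extends any upper condition to some $u$ such that, for each $\xi$, densely many lower conditions $r$ have $(r,u)$ deciding $\xi\in\dot x$. Then $u$ forces that $\dot x$ lies in the extension by the lower part.

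For (3), fix in $V$ a club $C\subseteq\delta$ of type $\chi$. By (2), every cofinal subset of $C$ in $N$ has a cofinal subset in $V$. The first assertion follows by taking closures, and the second by Lemma \ref{color}(2).
\end{proof}

The map $p\mapsto c^p$ is a projection from $\bb{M}$ to $\bb{C}^*$, since we can strengthen $c^p$ freely on a tail of pure coordinates after shrinking the measure one sets. Write $\bb{M}/G^*=\{p\in\bb{M}\mid c^p\in G^*\}$.

\begin{definition}
Let $G$ be $\bb{C}$-generic, and let $i<\ell$, $r\in\bb{M}_{<i}$ and $c\in\bb{C}_i$. The \emph{$i$-cell} determined by $(r,c)$ is the set of $p\in\bb{M}$ such that $p\restriction i=r$, $p$ is pure from $i$ on, $c^p(i)=c$, and $c^p\restriction(i,\ell)\in G_{>i}$.
\end{definition}

Each $i$-cell belongs to $V[G_{>i}]$. For any $i_0<\ell$, the poset $\bb{M}/G^*$ is the union of the $i$-cells with $i>i_0$, and there are $\kappa$ of these. A subset of an $i$-cell that lies in $V$ and has size less than $\tau_i$ has a lower bound in the same cell. This gives the following.

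\begin{lemma}\label{cc}
Let $W\supseteq V[G^*]$ be a generic extension in which $\kappa^+$ is preserved and $\bb{C}/G^*$ has the $\kappa^+$-c.c. Then $\bb{M}/G^*$ has the $\kappa^+$-c.c.\ in $W$. In particular, this holds for $W=V[G^*]$.
\end{lemma}

\begin{proof}
Given $\kappa^+$ many conditions, force with $\bb{C}/G^*$. Two of them lie in the same cell and are therefore compatible. The last sentence follows from Lemma \ref{quot}.
\end{proof}

\begin{lemma}\label{cards}
$\bb{M}$ preserves all cardinals $\leq\tau_0$ and $\geq\kappa$. If $\tau_0=\aleph_\beta$, it forces $\kappa=\aleph_{\beta+\sum_{i<\ell}\varepsilon_i}$.

Suppose moreover that GCH holds below $\tau_0$, at each $\nu_i^+$, above $\kappa$, and on $[\rho,\rho^{+\varepsilon_i})$ for each $i$ and $U_i$-almost all $\rho$. Then GCH is forced by any pure condition whose measure one sets consist of such $\rho$.
\end{lemma}

\begin{proof}
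By Lemmas \ref{quot} and \ref{cc}, $\bb{M}$ factors as a forcing that adds no $\kappa$-sequences followed by a $\kappa^+$-c.c.\ forcing of size $\kappa^+$. So it preserves $\kappa^+$ and the equation $2^\kappa=\kappa^+$. For limit $i$, the same applies to $\bb{M}_{<i}$ and $\nu_i$. Together with Lemma \ref{small}, this shows that the cardinals of $V[H]$ in $[\tau_0,\kappa)$ are the $\nu_i$, $\nu_i^+$, $\tau_i$, and $\rho_i^{+\xi}$ for $\xi\leq\varepsilon_i$. (Recall that $\nu_{i+1}=\kappa_i$.) The formula for $\kappa$ follows, as finite summands are absorbed by the next $\varepsilon_i$. The remaining instances of GCH follow by counting names in the posets of Lemma \ref{small}, using $\rho_i=\tau_i^+$ and $\kappa_i=(\rho_i^{+\varepsilon_i})^+$ in $V[H]$.
\end{proof}

In our applications we always force below such a condition, with $c^p$ trivial. The ground models are supplied by iterating Laver's preparation \cite{laver} in the intervals $(\tau_i,\kappa_i)$; see \cite{apter}.

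\begin{fact}\label{prep}
Assume that GCH holds and that each $\kappa_i$ is supercompact. There is a $\tau_0$-directed closed forcing of size $\kappa^+$ that makes the supercompactness of each $\kappa_i$ indestructible by $\kappa_i$-directed closed forcing. It preserves $\kappa^+$, and it preserves GCH below $\tau_0$, at each $\nu_i$ and $\nu_i^+$, and above $\kappa$.
\end{fact}

\section{Bounded reflection above $\aleph_{\theta\cdot\omega}$}\label{bounded}

Here $\bb{M}$ will have length $\omega$ and will act far below $\mu$. Lemma \ref{sc} requires $\mu$ to be the $\theta$-th cardinal above a supercompact, which it need not be in our model. We will arrange that this holds in further extensions that preserve all stationary subsets of $\mu^+$.

\begin{theorem}\label{thmB}
Under the hypotheses of Theorem \ref{main2}, suppose that $\alpha>\theta\cdot\omega$. Then there is a forcing extension, with no new subsets of $\theta$, in which GCH and $\bRefl(\aleph_{\alpha+1})$ hold and $AP_{\aleph_\alpha}$ fails.
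\end{theorem}

\begin{proof}
Write $\alpha=\theta\cdot\omega+\eta$, so $\cf(\eta)=\theta$. Let $\langle\kappa_n\mid n<\omega\rangle$ be increasing supercompact cardinals above $\alpha$, with supremum $\kappa$. Let $\langle\sigma_i\mid i\leq\eta\rangle$ be increasing and continuous, such that:
\begin{itemize}
\item $\sigma_0=\kappa$;
\item $\sigma_{i+1}=\sigma_i^+$ if $i$ is $0$ or a limit;
\item every $\sigma_{i+2}$ is supercompact.
\end{itemize}
Put $\mu=\sigma_\eta$ and $\lambda=\mu^+$. Let $V$ be the model obtained by applying Fact \ref{prep} to the $\kappa_n$, with $\tau_0=\theta^+$. We make three further extensions.

First, let $V_1=V^{\bb{L}}$, where $\bb{L}$ is the full-support iteration of $\Coll(\sigma_{i+1},{<}\sigma_{i+2})$ for $i<\eta$. As usual, in $V_1$ we have $\sigma_i=\kappa^{+i}$ and $\lambda=\mu^+$, and GCH holds from $\kappa$ on. Fix a normal coloring $d\in V_1$ on $\lambda$.

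Second, let $V_2$ be an extension of $V_1$ by $\bb{A}_\kappa$, and let $E$ be the generic club.

Third, choose an increasing continuous sequence of cardinals $\langle\mu_\xi\mid\xi<\theta\rangle$, cofinal in $\mu$, such that $\mu_0=\kappa^+$ and each $\mu_{\xi+1}$ is regular. The product $\bb{D}=\prod_{\xi<\theta}\Coll(\mu_\xi^+,\mu_{\xi+1})$ converges to $\mu$. Let $G$ be $\bb{D}$-generic over $V_2$, and let $W=V_2[G^*]$.

By Lemmas \ref{aq} and \ref{quot}, $W$ has the same $\mu$-sequences as $V_1$, and hence the same set $B$. The last two forcings have size $\lambda$, so in $W$ GCH still holds from $\kappa$ on.

\begin{claim}\label{high}
In $W$, every stationary $T\subseteq S^\lambda_{>\kappa}$ reflects at a point of cofinality greater than $\kappa^+$.
\end{claim}

\begin{proof}
We may assume that $T\subseteq E\cap S^\lambda_{<\tau}$, where $\tau=\sigma_{i+1}>\kappa^+$ for some $i<\eta$. Let $\sigma=\sigma_{i+2}$, choose $\xi$ with $\mu_\xi>\sigma$, and let $N=V_2[G_{>\xi}]\supseteq W$. By Lemma \ref{quot}, $T$ is stationary in $V_2[G]$, and hence in $N$. Since $T\cap B=\emptyset$, we have $T\in I[\lambda]$ in $N$.

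The cardinal $\sigma$ is supercompact after the first $i$ steps of $\bb{L}$. Over that model, $N$ is an extension of the kind considered in Lemma \ref{lift}, where $\bb{R}_0$ is the part of $\bb{L}$ above $i$ and $\bb{R}_1=\bb{D}_{>\xi}$. So $T$ reflects in $N$ at a point of cofinality $\tau$. This is also true in $W$, which has the same $\tau$-sequences.
\end{proof}

\begin{claim}\label{low}
For each $n<\omega$, there is in $W$ a normal measure $U_n$ on $\kappa_n$ such that, in $W$:
\begin{enumerate}
\item for every stationary $T\subseteq S^\lambda_{<\kappa_n}$, for $U_n$-almost all $\rho$, $T$ reflects at a point of cofinality $\rho^{+\theta+1}$;
\item for $U_n$-almost all $\rho$, $B\cap S^\lambda_{\rho^{+\theta+1}}$ is stationary and GCH holds on $[\rho,\rho^{+\theta+2})$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $W_n$ be an extension of $V_2[G]$ by $\Coll(\kappa_n^{++},\kappa^+)$. By Lemma \ref{quot}, $W_n$ is a $\lambda$-c.c.\ extension of $W$, so all stationary subsets of $\lambda$ in $W$ are stationary in $W_n$. It is also a $\kappa_n$-directed closed extension of $V$, so $\kappa_n$ is supercompact in $W_n$. Moreover, in $W_n$ we have $\mu=\kappa_n^{+\theta}$, and GCH holds from $\kappa_n$ on.

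In $W_n$, derive $U_n$ from a $\lambda^+$-supercompactness embedding. By Lemma \ref{sc} and elementarity, (1) and (2) hold in $W_n$. Now $W_n$ is a $\kappa_n^{++}$-closed extension of $V_2$, and $2^{\kappa_n}=\kappa_n^+$. So $U_n\in V_2\subseteq W$. For the same reason, $W$ and $W_n$ agree about cofinalities below $\kappa_n$, and about reflection and membership in $B$ at points of these cofinalities. Hence (1) and (2) hold in $W$.
\end{proof}

In $W$, define $\bb{M}$ from the $U_n$, with $\ell=\omega$, $\tau_0=\theta^+$ and $\varepsilon_n=\theta+2$. Let $H$ be $\bb{M}$-generic over $W$. The index of $\theta^+$ as an aleph is at most $\theta+1$. So, by Lemma \ref{cards}, $W[H]$ satisfies GCH, $\kappa=\aleph_{\theta\cdot\omega}$ and $\mu=\aleph_\alpha$.

Since $|\bb{M}|=\kappa^+<\lambda$, every stationary subset of $\lambda$ in $W[H]$ contains a stationary set $T\in W$ whose points all have the same cofinality $\tau$ in $W$. If $\tau>\kappa$, then the reflection given by Claim \ref{high} is preserved, because $|\bb{M}|=\kappa^+$. If $\tau<\kappa$, then by Claim \ref{low} and genericity there is $n$ such that $T$ reflects in $W$ at a point of cofinality $\rho_n^{+\theta+1}$. This reflection is preserved by Lemma \ref{small}(3). Thus $\Refl(\lambda)$ holds in $W[H]$.

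By genericity again, there is $n$ such that $S=(E\cap B\cap S^\lambda_{\rho_n^{+\theta+1}})^W$ is stationary in $W$, and hence in $W[H]$. By Lemma \ref{small}(3), $S\subseteq B$ in $W[H]$, so $AP_\mu$ fails there.

Finally, suppose that $S$ reflects in $W[H]$ at some $\delta$ with $\cf(\delta)>\kappa$. Then the same is true in $W$. Since $E$ is closed, $\delta\in E$, and so $\delta\notin B$ in $W$. This contradicts Lemma \ref{color}(2). Hence $\bRefl(\lambda)$ holds in $W[H]$.
\end{proof}

\section{Unbounded reflection without approachability}\label{unbounded}

We now let $\bb{M}$ act cofinally below $\mu$. The reflection argument follows \cite{ms}. For use in Section \ref{down}, we allow an extra forcing between $\bb{C}^*$ and $\bb{M}/G^*$, as is done in \cite{lh} and \cite{fh}.

Use the notation of Section \ref{prikry}, with $\ell=\theta$ regular and $\varepsilon_i\geq\theta+2$. Assume that $V$ has been obtained from Fact \ref{prep}. Let $\mu=\kappa$ and $\lambda=\mu^+$, and fix a normal coloring $d\in V$ on $\lambda$. Let $\bb{K}=\Coll(\lambda,\chi)$, where $\chi>\lambda$ is regular.

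We choose the measures as follows. After forcing with $\bb{C}_{>i}\times\bb{K}$, $\kappa_i$ is supercompact, $\mu=\kappa_i^{+\theta}$, and GCH holds from $\kappa_i$ on. This poset is $\kappa_i^{++}$-closed, so it adds no measures on $\kappa_i$. It is also weakly homogeneous. Hence there is $U_i\in V$ that is forced by the trivial condition to be derived from a $\kappa_i^{+\varepsilon_i}$-supercompactness embedding. Define $\bb{M}$ from these $U_i$. All hypotheses of Lemma \ref{cards} then hold.

\begin{definition}
Let $G^*$ be $\bb{C}^*$-generic, and let $W$ be a generic extension of $V[G^*]$. A \emph{completion} of $W$ is a generic extension of $W$ that has the form $V[G^*][K]$, where $K$ is $\bb{K}$-generic over $V[G^*]$.
\end{definition}

\begin{lemma}\label{transfer}
Suppose that $W$ has a completion, and let $H$ be $\bb{M}/G^*$-generic over $W$.
\begin{enumerate}
\item $\bb{C}/G^*$ and $\bb{M}/G^*$ have the $\lambda$-c.c.\ in $W$, and $W[H]$ has the same subsets of $\mu$ as $V[H]$.
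\item $AP_\mu$ fails in $W[H]$.
\item In $W$, let $T\subseteq S^\lambda_\tau$, let $\langle r_\gamma\mid\gamma\in T\rangle$ be a sequence from $\bb{M}/G^*$, and let $i_0<\theta$. If $T$ is stationary in some completion of $W$, then some $q\in\bb{M}/G^*$ extends one of the $r_\gamma$ and forces that $\{\gamma\in T\mid r_\gamma\in\dot H\}$ reflects at a point of cofinality greater than $\kappa_{i_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V[G^*][K]$ be a completion. For (3), choose it so that $T$ is stationary in it. By Lemma \ref{quot}, applied in $V[K]$, $\bb{C}/G^*$ has the $\lambda$-c.c.\ in $V[G^*][K]$. Let $G$ be generic for this quotient over $V[G^*][K]$, and put $N_i=V[G_{>i}\times K]$. Each $N_i$ contains $W$ and has the same $\kappa_i^+$-sequences as $V$.

(1) The chain condition of $\bb{C}/G^*$ passes down to $W$, so Lemma \ref{cc} applies. A nice $\bb{M}/G^*$-name for a subset of $\mu$ therefore has size at most $\mu$. It lies in $V$, since $V[G^*][K]$ has no new $\mu$-sequences.

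(2) Apply Lemma \ref{sc}(2) in $N_i$. For $U_i$-almost all $\rho$, the set $(B\cap S^\lambda_{\rho^{+\theta+1}})^V$ is stationary in $N_i$, and hence in $W$. By genericity, some $\rho_i$ has this property. By (1) and Lemma \ref{small}(3), the corresponding set is a stationary subset of $B$ in $W[H]$.

(3) The set $T$ is stationary in $V[G\times K]$. So there are $i>i_0$ with $\kappa_i>\tau$ and an $i$-cell $Y$ such that $T'=\{\gamma\in T\mid r_\gamma\in Y\}$ is stationary there. The set $T'$ belongs to $N_i$. For $\gamma\in T'$, write $r_\gamma\restriction i=r$ and $r_\gamma(i)=(c,A_\gamma,F_\gamma)$.

We claim that in $N_i$ there are $\rho<\kappa_i$ and $X\subseteq T'$ such that:
\begin{itemize}
\item $|X|=\cf(\sup X)=\rho^{+\theta+1}$, and $X$ is stationary in $\sup X$;
\item $\rho\in A_\gamma$ for all $\gamma\in X$;
\item the conditions $F_\gamma(\rho)$, for $\gamma\in X$, are pairwise compatible.
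\end{itemize}
Let $j:N_i\to M$ be a $\lambda$-supercompactness embedding from which $U_i$ is derived. In $M$, the image of the claim is witnessed by $\kappa_i$ and $j[T']$. The first clause is Lemma \ref{sc}(1), and the second holds because $A_\gamma\in U_i$. The third holds because any two of the $F_\gamma$ represent members of $\Gamma_i$, and so are compatible $U_i$-almost everywhere. The claim follows by elementarity.

The sequence $\langle r_\gamma\mid\gamma\in X\rangle$ has size less than $\kappa_i$, so it lies in $V$. Define $q$ by $q\restriction i=r$ and
\[
q(i)=\Bigl(c,\ \rho,\ \bigcup_{\gamma\in X}F_\gamma(\rho)\Bigr).
\]
This is a condition of $\bb{M}_i$ because $|X|<\rho^{+\varepsilon_i}$. For $k>i$, let $q(k)$ be a pure lower bound of the $r_\gamma(k)$, $\gamma\in X$, whose first entry is the union of theirs. Then $c^q\restriction(i,\theta)$ is the greatest lower bound of a subset of $G_{>i}$ that lies in $V$. It therefore belongs to $G_{>i}$, and so $q\in\bb{M}/G^*$.

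We have $q\leq r_\gamma$ for all $\gamma\in X$. By (1) and Lemma \ref{small}(3), $q$ forces that $X$ remains stationary in $\sup X$, whose cofinality is $\rho^{+\theta+1}>\kappa_{i_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Let $\tau_0=\theta^+=\aleph_\beta$, and note that $\beta\leq\theta+1<\alpha$. Since $\alpha$ is a limit of ordinals of cofinality $\theta$, we have $\xi+\theta<\alpha$ for all $\xi<\alpha$. So we can write $\alpha=\beta+\sum_{i<\theta}\varepsilon_i$, where each $\varepsilon_i\geq\theta+2$ is a successor ordinal. Take the $\kappa_i$ above $\alpha$, and let $W=V[G^*]$. By Lemmas \ref{cards} and \ref{transfer}(2), $V[H]$ satisfies GCH, $\mu=\aleph_\alpha$ and $\neg AP_\mu$.

Suppose that $p\in\bb{M}/G^*$ forces $\dot S\subseteq\lambda$ to be stationary. In $W$, the set of $\gamma$ for which some $r_\gamma\leq p$ forces $\gamma\in\dot S$ is stationary. Shrink it to a stationary set $T$ of fixed cofinality. As $\bb{K}$ is $\lambda$-closed, $T$ is stationary in every completion of $W$. By Lemma \ref{transfer}(3), for each $i_0<\theta$ some $q\leq p$ forces that $\dot S$ reflects at a point of cofinality greater than $\kappa_{i_0}$. Hence $\uRefl(\lambda)$ holds in $V[H]$.
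\end{proof}

\section{Down to $\aleph_{\omega^2+1}$}\label{down}

Suppose that GCH and $\Refl(\aleph_{\omega^2+1})$ hold. By Theorem \ref{sigma}, every stationary subset of $B$ then reflects at cofinalities unbounded in $\aleph_{\omega^2}$. So a witness to bounded reflection must come from elsewhere. We add one using the following result of Lambie-Hanson. Our $\bb{P}$ is the poset called $\bb{S}*\dot{\bb{P}}$ there.

\begin{fact}[{\cite[Sections 2, 3 and 6]{lh}}]\label{lhfact}
Suppose that $\mu$ is singular, $\lambda=\mu^+=2^\mu$, $2^\lambda=\lambda^+$, and $\tau_0<\mu$ is regular and uncountable. There are a $\tau_0$-directed closed, $\lambda^+$-c.c.\ poset $\bb{P}$ of size $\lambda^+$ and a $\bb{P}$-name $\dot{\bb{T}}$ for a poset such that:
\begin{enumerate}
\item $\bb{P}*\dot{\bb{T}}$ has a dense $\lambda$-closed subset;
\item in $V^{\bb{P}}$, some stationary $S\subseteq S^\lambda_\omega$ reflects at no point of $S^\lambda_{\geq\tau_0}$;
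\item in $V^{\bb{P}}$, for each stationary $T\subseteq S^\lambda_{\geq\tau_0}$, some condition of $\bb{T}$ forces that $T$ remains stationary.
\end{enumerate}
\end{fact}

In \cite{lh}, stationary sets of small cofinality are made to reflect by a second Prikry forcing, which uses $\omega^2$ cardinals. We use Levy collapses instead, which need only $\omega$.

\begin{theorem}\label{thmC}
Assume GCH, and suppose there is a set of supercompact cardinals of order type $\omega\cdot2$. Then there is a forcing extension in which GCH and $\bRefl(\aleph_{\omega^2+1})$ hold and $AP_{\aleph_{\omega^2}}$ fails.
\end{theorem}

\begin{proof}
Call the ground model $V_0$, and list the supercompact cardinals as $\sigma_1<\sigma_2<\dots<\kappa_0<\kappa_1<\cdots$. Put $\sigma_0=\omega$, $\mu=\sup_n\kappa_n$ and $\lambda=\mu^+$. Fix a normal coloring $d\in V_0$ on $\lambda$. Let $V_1$ be an extension of $V_0$ by the full-support iteration of $\Coll(\sigma_k,{<}\sigma_{k+1})$ for $k<\omega$. In $V_1$, GCH holds and $\sigma_k=\aleph_k$.

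\begin{claim}\label{lowap}
In $V_1$, $B\cap S^\lambda_{<\aleph_\omega}=\emptyset$.
\end{claim}

\begin{proof}
This is a standard use of strong compactness. Let $\gamma$ have cofinality $\sigma_k$ in $V_1$, where $k\geq1$. In $V_0$ we have $\cf(\gamma)\geq\sigma_k$, so there is a $\sigma_k$-complete ultrafilter on $\gamma$ containing all final segments. For each $\xi<\gamma$, $d(\xi,\beta)$ takes a constant value $m_\xi$ for almost all $\beta$. Choose $m$ such that $A=\{\xi<\gamma\mid m_\xi=m\}$ is cofinal. By completeness, every subset of $A$ in $V_0$ of size less than $\sigma_k$ is covered below $\gamma$.

The iteration factors as a $\sigma_k$-c.c.\ forcing followed by a $\sigma_k$-closed one. So every subset of $A$ in $V_1$ of size less than $\sigma_k$ is contained in such a set from $V_0$. Now apply Lemma \ref{color}(1) in $V_1$ to a cofinal subset of $A$ of type $\sigma_k$.
\end{proof}

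Let $\tau_0=\aleph_{\omega+1}^{V_1}$, and let $V$ be obtained from $V_1$ by applying Fact \ref{prep} to the $\kappa_n$. Let $G^*$ be $\bb{C}^*$-generic over $V$, and let $W$ be an extension of $V[G^*]$ by the poset $\bb{P}$ of Fact \ref{lhfact}. Define $\bb{K}$ and $\bb{M}$ in $V$ as in Section \ref{unbounded}, with $\theta=\omega$, $\varepsilon_n=\omega+2$, and $\chi$ large enough to bound the size of $\bb{P}*\dot{\bb{T}}$.

By Fact \ref{absorb}, forcing over $W$ with $\bb{T}\times\bb{K}$ produces a completion. Since $\bb{K}$ is $\lambda$-closed in $W^{\bb{T}}$, Fact \ref{lhfact}(3) shows that each stationary subset of $S^\lambda_{\geq\tau_0}$ in $W$ is stationary in some completion.

Let $H$ be $\bb{M}/G^*$-generic over $W$. By Lemmas \ref{cards} and \ref{transfer}, in $W[H]$ we have $\mu=\aleph_{\omega^2}$ and $\lambda=\mu^+$, $AP_\mu$ fails, and GCH holds at all cardinals $\leq\mu$. It holds above $\mu$ by counting names. The set $S$ of Fact \ref{lhfact}(2) remains stationary by the chain condition of $\bb{M}/G^*$, and it still reflects at no point of cofinality $\geq\tau_0$. So it suffices to prove $\Refl(\lambda)$.

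Suppose that $p\in\bb{M}/G^*$ forces $\dot Z\subseteq\lambda$ to be stationary. In $W$, find a regular $\tau$, a stationary $T\subseteq S^\lambda_\tau$, and conditions $r_\gamma\leq p$ for $\gamma\in T$ such that $r_\gamma$ forces $\gamma\in\dot Z$. We find $q\leq p$ forcing that $\dot Z$ reflects.

\textbf{Case 1: $\tau\geq\tau_0$.} Then $T$ is stationary in some completion, and Lemma \ref{transfer}(3) provides $q$.

\textbf{Case 2: $\tau<\aleph_\omega$.} Let $G$ be $\bb{C}/G^*$-generic over $W$. By Lemma \ref{transfer}(1), $T$ is stationary in $W[G]$. So there are $n$ and an $n$-cell $Y$ such that $T'=\{\gamma\in T\mid r_\gamma\in Y\}$ is stationary in $N=W[G_{>n}]$.

The model $N$ is an extension of $V[G_{>n}]$ by $\bb{P}$. This poset is still $\tau_0$-directed closed in $V[G_{>n}]$, which has no new sequences of length less than $\tau_0$. Thus $N$ is a $\tau_0$-directed closed extension of $V_1$. By Claim \ref{lowap}, $T'\cap B=\emptyset$, so $T'\in I[\lambda]$ in $N$.

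Choose $k$ with $\sigma_k>\tau$. Apply Lemma \ref{lift} over the extension of $V_0$ by the first $k$ collapses, using $\Coll(\sigma_k,{<}\sigma_{k+1})$ and taking $\bb{A}$ trivial. We find that $T'$ reflects in $N$ at some $\delta$ of cofinality $\sigma_k$. Let $X\subseteq T'\cap\delta$ be stationary in $\delta$ and of size $\sigma_k$.

The sequence $\langle r_\gamma\mid\gamma\in X\rangle$ lies in $V$, has size less than $\tau_0$, and takes its values in the cell $Y$. So it has a lower bound $q\in\bb{M}/G^*$, which forces $X\subseteq\dot Z$. By Lemmas \ref{small}(1) and \ref{transfer}(1), no subsets of $\sigma_k$ are added in passing from $V$ to $W[H]$. Hence $q$ forces that $\dot Z$ reflects at $\delta$.
\end{proof}

Theorems \ref{thmB} and \ref{thmC} together prove Theorem \ref{main2}(1).

\section{Questions}

Each of our models handles one singular cardinal, and we do not know whether Theorem \ref{main1} can be sharp everywhere at once. In Section \ref{bounded} the measures $U_n$ depend on $\mu$, and a global construction would apparently have to avoid this.

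\begin{question}
Is there a model of GCH in which $\Refl(\aleph_{\alpha+1})$ holds for every singular $\aleph_\alpha$, while $AP_{\aleph_\alpha}$ holds only for $\alpha<\cf(\alpha)\cdot\omega$?
\end{question}

Our classification also depends on cardinal arithmetic.

\begin{question}
If $\aleph_\omega$ is not strong limit, can $\Refl(\aleph_{\omega+1})$ hold while $AP_{\aleph_\omega}$ fails?
\end{question}

Theorem \ref{thmC} answers the first of the three questions in \cite{lh}, and we do not answer the other two here. The second asks for a model of $\Refl(\aleph_{\omega^2+1})$ in which every stationary set has a stationary subset whose reflection points have bounded cofinalities. By Theorem \ref{sigma}, any such model of GCH must satisfy $AP_{\aleph_{\omega^2}}$.

\end{document}
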